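# Orbit-Finite Linear Equations over the Rado Graph Are Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orbit-finite system of linear equations has finitely many equations and unknowns up to the automorphisms of a fixed structure of atoms. Ghosh, Hofman and Lasota proved that solvability of such systems, and feasibility of the corresponding linear programs, are decidable when the atoms form a pure set. They left richer atoms open. We show that both problems are undecidable over the Rado graph. For equations this holds over every non-zero commutative ring. We also decide solvability over computable fields for homogeneous atoms built from a coloured dense order. Together, these results determine exactly when solvability is decidable for homogeneous graphs, tournaments and partial orders, and for binary structures with free amalgamation.

## 1 Introduction

A set built from the elements of an infinite structure $\mathbb A$, called *atoms*, is *orbit-finite* if it has finitely many elements up to automorphisms of $\mathbb A$. Such sets have finite descriptions, so a classical decision problem can be posed with orbit-finite inputs in place of finite ones. Whether it stays decidable may depend on $\mathbb A$. We study this dependence for systems of linear equations. Figure 1 shows the outcome in four cases.

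| | Atoms | Solvability over a computable field |
|---|---|---|
| 1. | $(\mathbb N,=)$ | decidable [2] |
| 2. | $(\mathbb Q,<)$, dense local order | decidable (Theorem 5.2) |
| 3. | Rado graph, Henson graphs | undecidable (Corollary 4.5) |
| 4. | generic tournament, generic partial order | undecidable (Corollary 4.5) |

*Figure 1. Solvability of orbit-finite systems.*

**Linear equations.** The general problem was formulated by Ghosh, Hofman and Lasota [2]. An equation may mention infinitely many unknowns, and an unknown may occur in infinitely many equations. A solution may have infinitely many non-zero entries. It must be definable from finitely many atoms, and it must make every equation a finite sum.

They proved decidability for the equality atoms, and later did the same for linear programming [3]. Both papers leave other atoms open. The known positive results that reach the Rado graph concern two restricted problems.

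- *Finite equations.* Over a finite field, a system whose equations each mention finitely many unknowns is a locally finite constraint satisfaction problem. The Ramsey-theoretic method of [9] then applies.
- *Finite columns and finite solutions.* Here one asks whether a finite vector is a linear combination of an orbit-finite family of finite vectors. This is decidable for the equality atoms [6, 7, 2] and the ordered atoms [4]. Yang, Bojańczyk and Klin [16] recently proved it for the Rado graph, and more generally for binary structures with free amalgamation.

For the equality atoms, [2] reduces the general problem to the second restricted one, using an orbit-finite basis of the space of definable functions. Over the Rado graph that space has no orbit-finite spanning set [1, Ex. 6.9], [16, Ex. 6.3]. This blocks the reduction but does not determine whether the problem is decidable.

**Our contributions.** We show that it is not, and locate the boundary in several classified families of structures.

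- Theorem 4.4 gives undecidability whenever the atoms *have counters*, a condition met by rows 3 and 4 of Figure 1. The systems have coefficients $0,\pm1$, and one reduction works for all non-zero commutative rings. Undecidability of linear programming follows.
- Theorem 5.2 gives decidability, over any computable field, for homogeneous structures presented in a dense order with finitely many dense colours. The proof extends the strategy of [2].

Sections 2 and 3 contain the definitions. Sections 4 and 5 prove the two theorems, and Corollary 5.3 combines them.

## 2 Structures

Throughout, $\mathbb A$ is a countably infinite structure over a finite relational vocabulary. We assume it is *homogeneous*: isomorphisms between finite substructures extend to automorphisms.

An object on which $\operatorname{Aut}(\mathbb A)$ acts is *supported* by $T\subseteq\mathbb A$ if it is fixed by all automorphisms that fix $T$ pointwise. It is *finitely supported* if some finite $T$ supports it, and *equivariant* if $\emptyset$ does. By homogeneity, a subset of $\mathbb A^d$ is supported by a finite set $T$ exactly when it has a quantifier-free definition with parameters from $T$.

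The structure has *no algebraicity* if, for finite $T$, every finite set of atoms supported by $T$ is contained in $T$. This holds for Fraïssé limits of classes with strong amalgamation [5, Thm. 7.1.8], and hence for all the following examples.

**Example 2.1 (Free amalgamation).** Suppose all relations have arity at most two. Call two distinct atoms *related* if some binary relation holds between them in some direction.

We say that $\mathbb A$ has *free amalgamation* if the following holds. Whenever finite structures $X,Y$ embed in $\mathbb A$ and agree on $X\cap Y$, their union, with no further relations, also embeds. By homogeneity, this embedding can be chosen to extend any given embedding of $X$.

The Rado graph and Henson's $K_n$-free graphs are examples. The *generically ordered expansion* of $\mathbb A$ is the Fraïssé limit of all linear orderings of its finite substructures.

**Example 2.2.** The *generic tournament* and the *generic partial order* are the Fraïssé limits of all finite tournaments and all finite partial orders.

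**Example 2.3 (Coloured orders).** A *coloured order* is $(\mathbb Q,<)$ together with a partition into finitely many dense sets, called colours.

## 3 Orbit-finite systems

A *tuple set* is a finite disjoint union of equivariant subsets of powers $\mathbb A^d$, with $d\ge0$. We use tuple sets to index equations and unknowns. More general orbit-finite index sets are allowed in [2], so our undecidability result also applies to the problem as stated there.

**Definition 3.1 (System, solution).** Let $R$ be a commutative ring. A *system* consists of tuple sets $I,J$ and equivariant functions $A:I\times J\to R$ and $b:I\to R$. A *solution* is a finitely supported function $x:J\to R$ such that, for each $i\in I$:

1. only finitely many $j$ have both $A(i,j)\ne0$ and $x(j)\ne0$;
2. $\sum_j A(i,j)x(j)=b(i)$.

A system is given to an algorithm by finitely many quantifier-free formulas and ring elements. *Solvability* asks whether it has a solution. *Feasibility of linear programs* is the same question over $\mathbb Q$ or $\mathbb R$, with $\ge$ in condition 2.

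**Example 3.2.** The equations $x(a)=1$, for $a\in\mathbb A$, have an equivariant solution but none with finitely many non-zero entries. Over the Rado graph, the single equation $\sum_a x(a)=1$ has a solution with one non-zero entry but no equivariant solution. Thus a solution may need a support that the system does not mention.

**Example 3.3.** In the Rado graph, let $\chi_a(c)$ be $1$ if $a,c$ are adjacent and $0$ otherwise. Consider the equations

$$y(c)-y(c')=\sum_a\bigl(\chi_a(c)-\chi_a(c')\bigr)\,z(a,c,c').$$

Any function $y$ of finitely many bits $\chi_a$ extends to a solution. Restricting the range of the sum restricts the bits on which $y$ may depend. This device is the main ingredient of our reduction.

## 4 Undecidability from counters

We will represent the counter value $n$ by a product of $n$ bits $\chi_a$. Multiplying by a fresh bit increments the counter, and a constant function represents zero. The next definition lets us read the value back from an arbitrary linear combination of such products.

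**Definition 4.1 (Counters).** A structure $\mathbb A$ with no algebraicity *has counters* if there are a tuple of atoms $o$, disjoint sets $P,C\subseteq\mathbb A$, a relation $E\subseteq P\times C$, and a symmetric irreflexive relation $\perp$ on $P$, all supported by the entries of $o$, that satisfy (C1) and (C2) below.

For finite $M\subseteq P$, let $\chi_M:C\to\{0,1\}$ be the indicator of

$$\{c\in C\mid E(a,c)\text{ for all }a\in M\},$$

and write $\chi_a$ for $\chi_{\{a\}}$.

**(C1)** There are arbitrarily large finite subsets of $P$ whose elements are pairwise $\perp$.

**(C2)** For every finite $T\subseteq P$ there are polynomials $\mu_c\in\mathbb Z[t]$, zero for all but finitely many $c\in C$, such that the functional $\mu(f)=\sum_c\mu_c f(c)$ satisfies

$$\mu(1)=1,\qquad \mu(\chi_a\chi_M)=t\,\mu(\chi_M)$$

whenever $a\in T$, $M\subseteq T$, and $a\perp a'$ for all $a'\in M$.

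One can think of $\mu$ as a signed measure under which a fresh bit equals $1$ with formal probability $t$.

**Theorem 4.2.** *The following structures have counters:*

1. *every structure with free amalgamation as in Example 2.1 that has two related atoms, and its generically ordered expansion;*
2. *the generic tournament;*
3. *the generic partial order.*

**Non-example 4.3.** Let $T$ be pairwise $\perp$ and let $U\subseteq T$. By (C2),

$$\mu\Bigl(\chi_U\prod_{a\in T\setminus U}(1-\chi_a)\Bigr)=t^{|U|}(1-t)^{|T\setminus U|}\ne0.$$

So some $c$ is $E$-related to exactly the elements $U$ of $T$. Having counters therefore implies the independence property of model theory. In particular, coloured orders do not have counters.

*Proof of Theorem 4.2.* In each case, given $T$, we find a partially ordered family $\mathcal N$ of subsets of $T$, containing $\emptyset$, and atoms $c_N\in C$ such that

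$$\chi_N(c_{N'})=1\iff N\le N'\qquad(N,N'\in\mathcal N).$$

This matrix is unitriangular, so it is invertible over $\mathbb Z$. Hence there is a functional $\mu$, concentrated on the atoms $c_N$, with

$$\mu(\chi_N)=t^{|N|}\qquad(N\in\mathcal N).\tag{$*$}$$

*(1)* Choose related atoms $a_0,o$, and let $E_0$ be the orbit of $(a_0,o)$. Put $P=\{a\mid E_0(a,o)\}$. Let $C$ consist of the atoms in the orbit of $o$ that are distinct from $o$ and unrelated to it. These sets are disjoint. Let $E$ be the restriction of $E_0$ to $P\times C$, and let $\perp$ mean "distinct and unrelated". Free amalgamation shows that $C\neq\emptyset$, and free amalgamation over $o$ gives (C1).

Let $\mathcal N$ consist of the sets $N\subseteq T$ with $\chi_N\ne0$, ordered by inclusion. If $\chi_N(c)=1$, freely amalgamate $N\cup\{o,c\}$ with $T\cup\{o\}$. This gives an atom $c_N\in C$ that is $E$-related to exactly the elements $N$ of $T$.

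We check (C2). If $M\notin\mathcal N$, both sides are zero. Otherwise choose $c$ with $\chi_M(c)=1$. Consider the structure on $\{a,o,c\}$ in which $(a,o)$ and $(a,c)$ both have the type $E_0$, and $o,c$ are unrelated. It embeds in $\mathbb A$, being a free amalgam over $a$.

Freely amalgamate this structure with $M\cup\{o,c\}$ over $\{o,c\}$. Since $a$ is unrelated to every element of $M$, the result agrees with $\mathbb A$ on $M\cup\{a,o\}$. Embedding it over that set shows that $M\cup\{a\}\in\mathcal N$. Now (C2) follows from $(*)$.

The generically ordered expansion has no algebraicity and has the original structure as a reduct, so the same data work for it.

*(2)* Fix $o$. Let $P$ and $C$ be its out-neighbours and in-neighbours. Let $E$ be the arc relation and $\perp$ inequality. Every subset of $T$ is the set of in-neighbours in $T$ of some $c\in C$. Take $\mathcal N$ to be all subsets of $T$, ordered by inclusion. Both conditions follow.

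*(3)* Fix $o$. Let $P$ be the atoms strictly below $o$, and $C$ those incomparable with $o$. Let $E$ be $<$ and let $\perp$ be incomparability. There are arbitrarily large antichains below $o$, so (C1) holds.

Let $\mathcal N$ be the antichains of $T$, ordered by inclusion of their downward closures in $T$. Extend $T\cup\{o\}$ by an atom $c_N$ that lies above exactly the downward closure of $N$ and below nothing. Then $c_N\in C$, and the matrix is as required.

By transitivity, $\chi_M=\chi_{\max M}$. If $a$ is incomparable with every element of $M$, then $\max(M\cup\{a\})=\max M\cup\{a\}$. So $(*)$ gives (C2). ∎

We can now state the main result.

**Theorem 4.4.** *Suppose $\mathbb A$ has counters. From a deterministic two-counter machine one can compute a system over $\mathbb A$, with coefficients in $\{0,\pm1\}$, such that:*

1. *if the machine halts, the system has a solution over $\mathbb Z$;*
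2. *otherwise, it has no solution over any non-zero commutative ring.*

An integer solution yields a solution over every commutative ring, and an equation is a pair of inequalities. Since halting is undecidable [12], we obtain:

**Corollary 4.5.** *Over each structure in Theorem 4.2, and in particular over the Rado graph, solvability is undecidable for every non-zero commutative ring. Feasibility of linear programs is undecidable too.*

It remains to prove Theorem 4.4. We use two classical ideas: a deterministic computation can be treated as an undirected path [13], and counters can be written as exponents in an algebraic structure (see the survey [8]).

### 4.1 Machines as graphs

A configuration is a pair $(q,n)$ of a state and a vector $n\in\mathbb N^2$. The machine starts in $(q_{\rm in},0)$. We may assume that it halts exactly when it reaches $(q_{\rm out},0)$, where $q_{\rm out}\neq q_{\rm in}$ has no instruction. We may also assume that no instruction leads from a state to itself, by alternating between two copies of each non-halting state.

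We describe the machine by finitely many *rules* $s=(p_s,q_s,i_s)$, with states $p_s\ne q_s$ and $i_s\in\{1,2\}$. There are two kinds.

- A *step rule* joins $(p_s,n)$ to $(q_s,n+e_{i_s})$, for every $n$.
- A *zero rule* joins $(p_s,n)$ to $(q_s,n)$, for every $n$ with $n_{i_s}=0$.

An increment gives a step rule. A conditional decrement gives a zero rule for its zero branch, and a step rule, written backwards, for its other branch.

The edges of the resulting undirected graph are exactly the pairs of a configuration and its successor. By determinism, the run from one end of an edge reaches $(q_{\rm out},0)$ if and only if the run from the other end does. Therefore the machine halts if and only if $(q_{\rm in},0)$ and $(q_{\rm out},0)$ are connected.

### 4.2 The system

Let $O$ be the orbit of the tuple in Definition 4.1. Applying automorphisms gives well-defined data $P,C,E,\perp$ for every $o\in O$. We introduce unknowns $u(o)$ and the equation

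$$\sum_{o\in O}u(o)=1.\tag{1}$$

All other unknowns and equations come in one copy for each $o\in O$. We suppress this index. The unknowns are

$$y_s(a,c),\qquad z_{s,j}(a,a',c,c'),$$

where $s$ is a rule, $j\in\{1,2\}$, $a,a'\in P$, and $c,c'\in C^2$.

Put $\varepsilon_s(a,c)=\chi_a(c_{i_s})$ for a step rule, and $\varepsilon_s(a,c)=1$ for a zero rule. For every state $q$ and every $c\in C^2$, include the *flow equation*

$$\sum_{s:\,q_s=q}\ \sum_{a\in P}\varepsilon_s(a,c)\,y_s(a,c)-\sum_{s:\,p_s=q}\ \sum_{a\in P}y_s(a,c)=\bigl([q=q_{\rm out}]-[q=q_{\rm in}]\bigr)\,u(o).\tag{2}$$

Square brackets denote truth values in $\{0,1\}$.

Next, let $B_s(a)$ be the set of pairs $(j,a')\in\{1,2\}\times P$ such that either $j\ne i_s$, or $s$ is a step rule and $a'\perp a$. These pairs name the bits $\chi_{a'}(c_j)$ on which $y_s(a,-)$ is allowed to depend. For all $s,a,c,c'$, include the *dependence equation*

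$$y_s(a,c)-y_s(a,c')=\sum_{(j,a')\in B_s(a)}\bigl(\chi_{a'}(c_j)-\chi_{a'}(c'_j)\bigr)\,z_{s,j}(a,a',c,c').\tag{3}$$

The system is equivariant and has coefficients in $\{0,\pm1\}$. The set $O$ and the families $P,C,E,\perp$ have quantifier-free definitions that do not depend on the machine. So the system is computable from the machine.

### 4.3 From runs to solutions

**Lemma 4.6.** *If the machine halts, the system has a solution over $\mathbb Z$.*

*Proof.* Fix $o\in O$. Put $u(o)=1$, and set all unknowns belonging to other elements of $O$ to zero.

Take a path from $(q_{\rm in},0)$ to $(q_{\rm out},0)$, with all counter values below some $K$. By (C1), choose $a_1,\dots,a_K\in P$ that are pairwise $\perp$. For a counter vector $n$ on the path, put

$$m_n(c)=\prod_{l\le n_1}\chi_{a_l}(c_1)\prod_{l\le n_2}\chi_{a_l}(c_2).$$

Start with $y=0$. Consider each edge of the path, arising from a rule $s$ and joining $(p_s,n)$ to $(q_s,n')$. Put $a=a_{n_{i_s}+1}$. Add $m_n$ to $y_s(a,-)$ if the path traverses the edge in this direction, and subtract it otherwise.

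For both kinds of rule, $\varepsilon_s(a,-)\,m_n=m_{n'}$. The contributions to (2) therefore telescope along the path. Since $m_0=1$, the flow equations hold.

By construction, $y_s(a,c)$ depends only on the bits $\chi_{a_l}(c_j)$ with $(j,a_l)\in B_s(a)$. Order these bits by $(j,l)$. If $c,c'$ agree on all of them, the left side of (3) is zero, and we set all the corresponding unknowns $z$ to zero. Otherwise, take the first bit on which they differ. Its coefficient in (3) is $\pm1$, so there is a unique value of its unknown $z$ that satisfies (3) with the others set to zero.

Every sum has finitely many non-zero terms. The assignment is supported by $a_1,\dots,a_K$ and the entries of $o$. ∎

### 4.4 From solutions to runs

Now suppose the system has a solution over a non-zero commutative ring $R$. By (1), there is some $o$ with $u(o)\ne0$. Fix it. Let $S$ be a finite support of the solution that contains the entries of $o$, and put $T=S\cap P$.

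**Lemma 4.7.** *If $a\in P\setminus T$, then $y_s(a,-)=0$. If $a\in T$, then $y_s(a,-)$ is an $R$-linear combination of functions*

$$c\mapsto\chi_{M_1}(c_1)\,\chi_{M_2}(c_2),\qquad M_1,M_2\subseteq T.$$

*For a step rule, every element of $M_{i_s}$ is $\perp$ to $a$. For a zero rule, $M_{i_s}=\emptyset$.*

*Proof.* Fix $s$ and $c$. In the flow equation for $(p_s,c)$, every unknown $y_s(a,c)$ has coefficient $-1$. By Definition 3.1, the set $\{a\in P\mid y_s(a,c)\ne0\}$ is finite. It is supported by $S\cup\{c_1,c_2\}$, so it is contained in that set, as there is no algebraicity. Since $P$ and $C$ are disjoint, it is contained in $T$.

Now fix $a\in T$ and consider an instance of (3). For each $j$, the atoms $a'$ that contribute a non-zero term form a finite subset of $P$. This subset is supported by $S$ and the entries of $c,c'$, so it too is contained in $T$.

It follows that $y_s(a,c)=y_s(a,c')$ whenever $c,c'$ agree on the finitely many bits

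$$\chi_{a'}(c_j),\qquad (j,a')\in B_s(a),\ a'\in T.$$

Any $R$-valued function of finitely many bits is a multilinear polynomial in those bits. The monomials of this polynomial have the stated form. ∎

**Lemma 4.8.** *The machine halts.*

*Proof.* Take $\mu$ from (C2) for the set $T$. For $f:C^2\to R$, define

$$\Lambda(f)=\sum_{c\in C^2}\mu_{c_1}(t_1)\,\mu_{c_2}(t_2)\,f(c)\ \in R[t_1,t_2].$$

This is a finite sum, the map $\Lambda$ is $R$-linear, and $\Lambda(1)=1$. Put

$$g_s=\sum_{a\in T}\Lambda\bigl(y_s(a,-)\bigr).$$

If $s$ is a step rule, Lemma 4.7 and (C2) give

$$\sum_{a\in T}\Lambda\bigl(\varepsilon_s(a,-)\,y_s(a,-)\bigr)=t_{i_s}g_s.$$

If $s$ is a zero rule, the same sum equals $g_s$, and $g_s$ does not involve $t_{i_s}$.

Let $\tau_s=t_{i_s}$ for a step rule and $\tau_s=1$ for a zero rule. Apply $\Lambda$ to (2) for each state. In the free $R[t_1,t_2]$-module with basis $\langle q\rangle$ indexed by states, we obtain

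$$\sum_s g_s\bigl(\tau_s\langle q_s\rangle-\langle p_s\rangle\bigr)=u(o)\bigl(\langle q_{\rm out}\rangle-\langle q_{\rm in}\rangle\bigr).\tag{4}$$

Identify $t_1^{n_1}t_2^{n_2}\langle q\rangle$ with the configuration $(q,n)$. Expanding each $g_s$ into monomials writes the left side of (4) as an $R$-linear combination of differences of adjacent configurations. For zero rules, this uses the fact that $g_s$ does not involve $t_{i_s}$.

Sum the coefficients in (4) over the connected component of $(q_{\rm in},0)$. The left side gives zero. If $(q_{\rm out},0)$ were outside this component, the right side would give $-u(o)\ne0$. Hence the two configurations are connected. ∎

Lemmas 4.6 and 4.8 prove Theorem 4.4. ∎

## 5 Decidability from a coloured order

We turn to atoms for which the reduction in [2] can be carried out. Fix a computable field $F$.

**Definition 5.1.** The structure $\mathbb A$ is *presented in* a coloured order $\mathbb B$ if its universe is a tuple set over $\mathbb B$ and its relations are $\operatorname{Aut}(\mathbb B)$-equivariant.

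**Theorem 5.2.** *If $\mathbb A$ is presented in a coloured order, then solvability of systems over $\mathbb A$ with coefficients in $F$ is decidable.*

Before the proof, we combine this with the previous section.

**Corollary 5.3.** *Among countably infinite homogeneous structures, solvability over $F$ is decidable:*

1. *for a graph, exactly when it or its complement is a disjoint union of cliques;*
2. *for a tournament, exactly when it is not the generic tournament;*
3. *for a partial order, exactly when it is not the generic partial order;*
4. *for a structure $\mathbb A_0$ with free amalgamation as in Example 2.1, or for its generically ordered expansion, exactly when $\mathbb A_0$ has no related atoms.*

*Proof.* We use the classifications of the first three families.

*(1)* Up to complementation, the graphs are the Rado graph, the Henson graphs, and disjoint unions of cliques of equal size [11]. Complementation does not change the problem. The first two kinds fall under Corollary 4.5. A union of cliques is presented on $X\times Y$, with each factor finite or $\mathbb Q$, by joining distinct pairs with equal first coordinates.

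*(2)* The tournaments are $(\mathbb Q,<)$, the dense local order, and the generic tournament [10]. The dense local order is obtained from the order with two colours by reversing the arcs between different colours.

*(3)* Besides the generic partial order, there are antichains, disjoint unions of copies of $\mathbb Q$, and $\mathbb Q$-indexed chains of antichains of equal size [15]. These are presented on products as in (1).

*(4)* If there are related atoms, Corollary 4.5 applies. Otherwise the ordered expansion is interdefinable with a coloured order, and $\mathbb A_0$ is a reduct of it. ∎

### 5.1 Finite parts and jumps

Fix a coloured order $\mathbb B$, with a computable colouring. In this subsection, supports and equivariance refer to $\mathbb B$.

For a tuple set $X$, let $\operatorname{FS}X$ be the space of finitely supported functions $X\to F$. Such a function is represented by a support $T$ and its value on each *$T$-orbit*, that is, each orbit of the pointwise stabiliser of $T$. Let $\operatorname{Lin}X$ be the subspace of functions with finitely many non-zero values.

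We use the following result of Yang, Bojańczyk and Klin [16, Thm. 7.3 and Sec. 8.5], specialised to unary vocabularies. For a single colour, see also [1, 4].

**Fact 5.4.** *For a tuple set $Y$ over $\mathbb B$, the space $\operatorname{Lin}Y$ has no infinite strictly ascending chain of equivariant subspaces. Given $v,v_1,\dots,v_r\in\operatorname{Lin}Y$, one can decide whether $v$ belongs to the least equivariant subspace containing $v_1,\dots,v_r$.*

The membership test in [16] is stated for powers of $\mathbb B$. It applies to $Y$ because $Y$ is an equivariant quotient of an equivariant subset of a power. One lifts the vectors and adds, as further generators, orbit representatives of the differences of identified tuples.

Our first lemma deals with the finiteness condition in Definition 3.1. It evaluates a function on the alternating sums called *cogs* in [16, Sec. 8.2], which also appear in [1].

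**Lemma 5.5.** *There is a computable equivariant linear map $\Pi:\operatorname{FS}X\to\operatorname{Lin}X$ that is the identity on $\operatorname{Lin}X$.*

*Proof.* Treat each orbit separately. After removing repetitions and reordering, we may assume that $X$ is an orbit of strictly increasing $d$-tuples.

Let $T$ support $f$, and let $a\in X$. For each $i$, choose $a_i'>a_i$ of the same colour, so that $(a_i,a_i']$ contains no element of $T$ and no entry of $a$. For $K\subseteq\{1,\dots,d\}$, let $a^K$ be obtained by replacing $a_i$ with $a_i'$ for all $i\in K$. Put

$$(\Pi f)(a)=\sum_K(-1)^{|K|}f(a^K).$$

The $T$-orbit of each $a^K$ does not depend on the choices. A choice that is valid for a larger support is valid for $T$. So $\Pi$ is well defined, linear and equivariant.

If $a_i\notin T$, replacing $a_i$ with $a_i'$ does not change the $T$-orbit, and the terms cancel in pairs. Thus $\Pi f$ vanishes outside the finitely many tuples from $T$, and it can be computed.

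If $f\in\operatorname{Lin}X$, take $T$ to contain all atoms occurring in $f$. Every term with $K\ne\emptyset$ then vanishes, so $\Pi f=f$. ∎

The second lemma replaces finitely supported functions by finite vectors. For related results on these function spaces, see [1, Cor. 6.8] and [14].

**Lemma 5.6.** *From $X$ one can compute a tuple set $Y$ and an equivariant linear injection $\Delta:\operatorname{FS}X\to\operatorname{Lin}Y$.*

*Proof.* By treating summands separately and extending functions by zero, we may assume that $X=\mathbb B^d$. We use induction on $d$, the case $d=0$ being trivial. Elements of $Y$ will be tuples of bounded length whose entries are atoms or symbols from a finite set.

Let $f\in\operatorname{FS}\mathbb B^{d+1}$ be supported by $T$. For $a\in\mathbb B$, the vector $\Delta(f(a,-))$ is supported by $T\cup\{a\}$, so it mentions only atoms from that set. Let $g(a)$ be the result of replacing every occurrence of $a$ in it by a new symbol $\star$.

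The vector $g(a)$ mentions only atoms of $T$. So, if $\pi$ fixes $T$ pointwise, then $g(\pi a)=\pi g(a)=g(a)$. On the atoms of any one colour $\kappa$, the function $g$ is therefore constant on each open interval determined by $T$. Hence it has one-sided limits $g_\kappa(a^-)$ and $g_\kappa(a^+)$, and a limit $g_\kappa(-\infty)$.

Let $\Delta f$ record the following vectors, each tagged by its kind and by the indices $\kappa,a$ on which it depends:

$$g_\kappa(-\infty),\qquad g_\kappa(a^+)-g_\kappa(a^-),\qquad g(a)-g_{\operatorname{colour}(a)}(a^-).$$

The last two vanish for $a\notin T$, so $\Delta f$ is a finite vector. It depends linearly, equivariantly and computably on $f$. Reading these data from left to right recovers $g$. Substituting $a$ for $\star$ then recovers $\Delta(f(a,-))$, and hence $f$. ∎

### 5.2 Proof of Theorem 5.2

Let $\mathbb A$ be presented in $\mathbb B$, and consider a system $(I,J,A,b)$ over $\mathbb A$. Automorphisms of $\mathbb B$ act as automorphisms of $\mathbb A$. So $I$ and $J$ are tuple sets over $\mathbb B$, and $A$ and $b$ are $\operatorname{Aut}(\mathbb B)$-equivariant.

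Let $W$ be the space of functions $J\to F$ that are finitely supported with respect to $\mathbb A$. It is an $\operatorname{Aut}(\mathbb B)$-equivariant subspace of $\operatorname{FS}J$.

**Claim 5.7.** *One can compute $w_1,\dots,w_r$ whose $\operatorname{Aut}(\mathbb B)$-orbits span $W$.*

*Proof.* Call a function *basic* if it is the indicator of a summand of $J$, or of the subset of a summand defined by one atomic formula of $\mathbb A$ with parameters. By homogeneity, products of basic functions span $W$.

Let $W_m$ be the span of products of at most $m$ basic functions. These products involve boundedly many parameters. They therefore fall into finitely many $\operatorname{Aut}(\mathbb B)$-orbits, and we can list representatives.

By Lemma 5.6 and Fact 5.4, some $m$ satisfies $W_m=W_{m+1}$, and we can find one by testing each $m$ in turn. Then $W_m$ is closed under multiplication by basic functions, so $W_m=W$. ∎

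For $x\in W$ and $i\in I$, define $x_i\in\operatorname{FS}J$ by $x_i(j)=A(i,j)x(j)$. Define a function $Lx$ on $I\sqcup(I\times J)$ by

$$(Lx)(i)=\sum_j(\Pi x_i)(j),\qquad (Lx)(i,j)=x_i(j)-(\Pi x_i)(j).$$

The map $L$ is linear and equivariant. In particular, every support of $x$ over $\mathbb B$ supports $Lx$, so $Lx$ can be computed by evaluating it on orbit representatives.

By Lemma 5.5, the second component of $Lx$ vanishes exactly when every $x_i$ has finitely many non-zero values. In that case the first component lists the left sides of the equations. Hence $x$ is a solution if and only if $Lx=(b,0)$.

Since $\Delta$ is injective, the system is solvable if and only if $\Delta(b,0)$ lies in the least equivariant subspace containing $\Delta Lw_1,\dots,\Delta Lw_r$. This is decidable by Fact 5.4. ∎

## 6 Conclusion

The decidability results of [2, 3] do not extend to the Rado graph, although the restricted problem with finite columns and finite solutions is decidable there [16]. In each family of Corollary 5.3, the undecidable cases are exactly those with the independence property.

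We have not classified all homogeneous structures, and our reduction needs solutions with infinitely many non-zero entries. This leaves two questions.

- Is solvability undecidable over every structure that is homogeneous over a finite relational vocabulary and has the independence property?
- Over the Rado graph, is it decidable whether an orbit-finite linear program has a feasible solution with finitely many non-zero entries?

## References

1. M. Bojańczyk, J. Fijalkow, B. Klin, J. Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. *TheoretiCS* 3, 2024.
2. A. Ghosh, P. Hofman, S. Lasota. Solvability of orbit-finite systems of linear equations. *LICS*, 2022.
3. A. Ghosh, P. Hofman, S. Lasota. Orbit-finite linear programming. *LICS*, 2023. Journal version: *J. ACM* 72, 2025.
4. A. Ghosh, S. Lasota. Equivariant ideals of polynomials. *LICS*, 2024.
5. W. Hodges. *Model Theory*. Cambridge University Press, 1993.
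6. P. Hofman, J. Leroux, P. Totzke. Linear combinations of unordered data vectors. *LICS*, 2017.
7. P. Hofman, J. Różycki. Linear equations for unordered data vectors in $[D]^k\to\mathbb Z^d$. *Log. Methods Comput. Sci.* 18, 2022.
8. O. Kharlampovich, M. Sapir. Algorithmic problems in varieties. *Internat. J. Algebra Comput.* 5, 1995.
9. B. Klin, E. Kopczyński, J. Ochremiak, S. Toruńczyk. Locally finite constraint satisfaction problems. *LICS*, 2015.
10. A. H. Lachlan. Countable homogeneous tournaments. *Trans. Amer. Math. Soc.* 284, 1984.
11. A. H. Lachlan, R. E. Woodrow. Countable ultrahomogeneous undirected graphs. *Trans. Amer. Math. Soc.* 262, 1980.
12. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
13. E. L. Post. Recursive unsolvability of a problem of Thue. *J. Symbolic Logic* 12, 1947.
14. M. R. Przybyłek. A note on Stone–Čech compactification in ZFA. Preprint.
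15. J. H. Schmerl. Countable homogeneous partially ordered sets. *Algebra Universalis* 9, 1979.
16. J. Yang, M. Bojańczyk, B. Klin. The finite length property of the Rado graph and friends. *LICS*, 2026. arXiv:2605.21681.
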